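\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\fr}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\As}{A_{\mathsf{s}}}
\newcommand{\An}{A_{\mathsf{nil}}}
\newcommand{\Mn}{\mathscr{M}_n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SO}{\mathsf{SO}}
\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\SU}{\mathsf{SU}}
\DeclareMathOperator{\Un}{\mathsf{U}}
\DeclareMathOperator{\Gl}{\mathsf{GL}}
\DeclareMathOperator{\Sl}{\mathsf{SL}}
\DeclareMathOperator{\Ed}{\mathsf{End}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\im}{im}
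\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title[Complete and compact quaternionic skew-Hermitian manifolds]{Complete and compact quaternionic skew-Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the geodesically complete manifolds of dimension $4n\geq 8$ with a torsion-free $\SO^*(2n)\Sp(1)$-structure, without any assumption on their automorphisms or their fundamental group. For even $n$ they are all locally symmetric. For each odd $n$ there is, up to scale, exactly one exception. It is diffeomorphic to a vector bundle over $\Hn P^{(n-1)/2}$, it has cohomogeneity one, and its holonomy group is $\SO^*(2n)\Sp(1)$. We also prove that every compact manifold with a torsion-free $\SO^*(2n)\Sp(1)$-structure, complete or not, is locally symmetric, and that it is either flat or modelled on a member of one of two series of pseudo-Hermitian symmetric spaces.
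\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article concerns the global geometry of connected $4n$-dimensional manifolds $M$, $n>1$, with a torsion-free $\SO^*(2n)\Sp(1)$-structure. Such a structure consists of a quaternionic structure $Q\subset\Ed(TM)$ and a $Q$-Hermitian symplectic form $\omega$, both preserved by a torsion-free connection $\nabla$. This connection is unique. Following Chrysikos, Gregorovi\v{c} and Winther \cite{CGW}, we call $(M,Q,\omega)$ a \textsf{quaternionic skew-Hermitian manifold}, or \textsf{qs-H manifold}. It is \textsf{complete} if $\nabla$ is geodesically complete. In general $\nabla$ preserves no Riemannian metric, so compactness and completeness have to be treated separately.

It is shown in \cite[Theorem 5.2]{CGW} that the qs-H symmetric spaces $K/L$ with $K$ semisimple are, up to covering,
\begin{gather*}
\SO^*(2n+2)/\SO^*(2n)\Un(1)\,,\qquad \SU(2+p,q)/(\SU(2)\SU(p,q)\Un(1))\quad (n=p+q)\,,\\
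\Sl(m+1,\Hn)/(\Gl(1,\Hn)\Sl(m,\Hn))\quad (n=2m)\,.
\end{gather*}
Chrysikos and Gregorovi\v{c} \cite{CG} have since classified the non-semisimple qs-H symmetric spaces, and proved that homogeneous qs-H manifolds are symmetric. Less was known without a transitive group. Cahen and Schwachh\"ofer \cite{CS} described all qs-H structures locally, and showed that the complex Grassmannian of 2-planes is the only compact \emph{simply connected} example. Chrysikos, Cort\'es and Gregorovi\v{c} \cite{CCG} classified the complete simply connected examples with \emph{non-degenerate $Q$-Hermitian Ricci tensor}, and recorded the construction of global non-symmetric examples as an open problem. For the groups $\Sl(2,\R)\SO(p,q)$ with $pq\neq0$, which include other real forms of the same complex group, Chi, Merkulov and Schwachh\"ofer \cite[Theorem 3.13]{CMS} proved that completeness forces local symmetry.

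Our purpose is to extend the classification from symmetric spaces to all complete qs-H manifolds, and to treat the compact case with arbitrary fundamental group. For odd $n=2k-1\geq3$, let
\[
\Mn:=\big\{(z,x,y)\in\Hn\oplus\Hn^k\oplus\Hn^k : |z|^2+|x|^2=1\,,\ \ \bar ziz+2x^*y=0\big\}/\Sp(1)\,,
\]
where $\Sp(1)$ acts by right multiplication. We prove the following.
\begin{itemize}
\item $\Mn$ carries a complete qs-H structure with holonomy group $\SO^*(2n)\Sp(1)$, which is not locally symmetric (Proposition \ref{example}).
\item A complete qs-H manifold is either covered by a symmetric space, or isomorphic to $\Mn$ up to a constant rescaling of $\omega$ (Theorem \ref{complete}).
\item A compact qs-H manifold is either flat, or locally isomorphic to a member of one of the first two series above (Theorem \ref{compact}).
\end{itemize}
Hence $\SO^*(2n)\Sp(1)$ is the holonomy group of a complete torsion-free connection exactly when $n$ is odd, and it is never the holonomy group of a torsion-free connection on a compact manifold. These results parallel those of Bryant \cite{Br} on Bochner--K\"ahler metrics, where compact examples are locally symmetric and complete ones need not be.

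The starting point is the theorem of \cite{CS} that a qs-H manifold is locally determined by an element $A\in\fr{so}^*(2n+4)$. For most $A$ we find a geodesic along which the curvature blows up in finite time. For the remaining $A$, closed orbits of $e^{tA}$ rule out all non-symmetric cases but one. The compact case rests on a maximum principle, a cohomological obstruction and a volume estimate.

The paper is organized as follows. Section \ref{sec1} contains the linear algebra and an explicit form of the local models. In Section \ref{sec2} we derive the local description of \cite{CS} in the form that we need, and discuss holonomy. Sections \ref{sec3} and \ref{sec4} deal with complete and compact manifolds, respectively.

\section{The Lie algebra $\fr{so}^*(2n+4)$ and the local models}\label{sec1}

\subsection{Preliminaries on skew-Hermitian forms}
Put $N=n+2\geq4$. Let $W$ be a right quaternionic vector space of dimension $N$, with a non-degenerate form $h$ such that
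\[
h(vp,wq)=\bar p\,h(v,w)\,q\,,\qquad h(w,v)=-\overline{h(v,w)}\,,\qquad v,w\in W,\ p,q\in\Hn\,.
\]
Then $\omega=\Re h$ is a scalar 2-form in the sense of \cite{CGW}, $\Im h$ is symmetric, and the isometry group of $h$ is $\SO^*(2N)$.

\smallskip
\noindent\textbf{Conventions.} Subspaces, their dimensions and ranks of endomorphisms are quaternionic, unless stated otherwise. Traces and dimensions of manifolds are real. Eigenvalues refer to the complex structure given by right multiplication by $i$.
\smallskip

A vector $w$ is \textsf{null} if $h(w,w)=0$, and $\mc N$ denotes the set of non-zero null vectors. Every non-degenerate subspace has an orthogonal basis with $h(e_k,e_k)=i$. Since $e_1+e_2j$ is null, every 2-dimensional subspace meets $\mc N$. For $0\neq A\in\fr{so}^*(2N)$ we write $A=\As+\An$ for the Jordan decomposition and $Z(A)$ for the centralizer in $\SO^*(2N)$. We set
\begin{gather*}
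g(v,w):=h(v,Aw)\,,\qquad \mu(v):=g(v,Av)=-h(Av,Av)\in\Im\Hn\,,\\
\Sigma=\Sigma_A:=\{v\in\mc N : g(v,v)=1\}\,.
\end{gather*}
The form $g$ is quaternionic Hermitian, its radical is $\ker A$, and $A$ is $g$-skew.

A vector $e$ has \textsf{frequency} $\lambda\in\R$ if $h(e,e)=i$ and $Ae=-ei\lambda$. In this case $g(e,e)=\lambda$. We call $A$ \textsf{elliptic} on an invariant non-degenerate subspace if it is semisimple there, with imaginary eigenvalues. By the conjugacy of maximal compact tori, such a subspace has an orthogonal basis of vectors with a frequency, which we call a \textsf{frequency basis}. This applies to every invariant subspace on which $g$ is positive definite.

\begin{lem}\label{semidef}
Let $V$ be an invariant $h$-non-degenerate subspace on which $g\geq0$. Then $V$ is an orthogonal sum $V_0\oplus V_1$ of invariant subspaces, with $A^2=0$ on $V_0$ and $g>0$ on $V_1$.
\end{lem}
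\begin{proof}
Take the Fitting decomposition, with $A$ nilpotent on $V_0$ and invertible on $V_1$. The form $g$ is positive definite on $V/\ker(A|_V)$, so $A$ is semisimple on this quotient. Both claims follow.
\end{proof}

\begin{lem}\label{codim}
\textsf{1)} $\mc N$ is a connected, simply connected manifold of dimension $4N-3$.\\
\textsf{2)} A proper subspace of $W$ meets $\mc N$ in a set of codimension at least $4$.\\
\textsf{3)} The closed semialgebraic set $\mc E:=\{w\in\mc N : Aw\in w\Hn\}$ has codimension at least $3$ in $\mc N$.
\end{lem}
\begin{proof}
Write the coordinates of $w$ in a basis $(e_k)$ as $x+yj$, with $x,y\in\C^N$. Then
\begin{equation}\label{complexform}
h(w,w)=i\big(\langle x,x\rangle-\langle y,y\rangle\big)+2i\langle x,y\rangle j\,.
\end{equation}
So $\mc N\cong\R_+\times\Un(N)/\Un(N-2)$, which gives 1). The radical of a hyperplane has real dimension at most $4$, and away from it the null vectors of the hyperplane form a manifold of dimension $4N-7$. This gives 2). The real eigenvalues of $A$ contribute proper subspaces to $\mc E$. For a non-real eigenvalue, the complex eigenspace $E$ satisfies $E\cap Ej=0$. Hence $E\cdot\Sp(1)$ has dimension at most $2N+2\leq 4N-6$, which gives 3).
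\end{proof}

\subsection{Non-negative elements}
\begin{defi}
We call $A\neq0$ \textsf{non-negative} if $g(w,w)\geq0$ for all $w\in\mc N$.
\end{defi}

\begin{lem}\label{nonneg}
Let $A$ be non-negative.\\
\textsf{1)} If $w\in\mc N$ and $g(w,w)=0$, then $Aw\in w\Im\Hn$.\\
\textsf{2)} $\Sigma$ is connected and simply connected.\\
\textsf{3)} The eigenvalues of $A$ are imaginary, and $\An^2=0$.\\
\textsf{4)} The negative index of $g$ is at most $1$. If $A$ is singular, then $g\geq0$ on $W$.
\end{lem}
\begin{proof}
1) The vector $w$ minimizes $g$ on $\mc N$, so $\Re h(Aw,X)=0$ whenever $h(w,X)\in\R$. Taking $X\perp w$ gives $Aw=wp$, and taking $h(w,X)=1$ gives $\Re p=0$.

2) By 1), $\R_+\Sigma$ is the complement in $\mc N$ of a closed semialgebraic subset of $\mc E$. Now apply Lemma \ref{codim}.

3) If $Aw=w\zeta$, then $\bar\zeta h(w,w)+h(w,w)\zeta=0$. For $\Re\zeta\neq0$ this forces $h(w,w)=g(w,w)=0$, contrary to 1). Suppose that $\An^2\neq0$. Apply the Jacobson--Morozov theorem in the reductive centralizer of $\As$. It gives an $\fr{sl}_2$-triple containing $\An$, whose neutral element $B\in\fr{so}^*(2N)$ commutes with $\As$ and satisfies $[B,\An]=2\An$. There is a vector $w$ of $B$-weight at most $-2$ with $\An w\neq0$. Weight spaces are orthogonal unless their weights add up to zero, so $h(w,w)=g(w,w)=0$. But $Aw\notin w\Hn$, since $\An w$ has a different weight from $w$ and $\As w$. This contradicts 1).

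4) The first claim holds because every 2-dimensional subspace meets $\mc N$. Let $0\neq u\in\ker A$ and suppose that $g(x,x)<0$. If $u$ is null we may assume $h(x,u)\neq0$, and otherwise we may assume $h(x,u)=0$. In both cases $p\mapsto h(x+up,x+up)$ maps $\Hn$ onto $\Im\Hn$. So some $x+up$ is null, while $g(x+up,x+up)=g(x,x)<0$. This is a contradiction.
\end{proof}

\subsection{The local models}
We now write the construction of \cite[Theorem A]{CS} in terms of $W$, in analogy with the reduction of \cite{BC} for connections of Ricci type. For $v\in\Sigma$ we have $h(v,Av)=1$, so $v\Hn\oplus Av\Hn$ is non-degenerate. Its orthogonal complement
\[
H_v=\{X\in W : h(v,X)=g(v,X)=0\}
\]
is the \textsf{horizontal space}. The orthogonal projection onto it is
\begin{equation}\label{proj}
\pi w=w-Av\,h(v,w)-v\big(g(v,w)-\mu\, h(v,w)\big)\,,\qquad\mu=\mu(v)\,.
\end{equation}
The set $\Sigma$ is a closed submanifold of $W$, with $T_v\Sigma=H_v\oplus Av\,\R\oplus v\Im\Hn$. The last two summands span the tangent space to the orbit of the locally free action $v\mapsto e^{tA}vp$ of $\R\times\Sp(1)$.

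This action preserves $H$, $\omega$, and the space $Q$ of right multiplications by $\Im\Hn$. So $(Q,\omega)$ descends to the local orbit spaces, whose vector fields are the invariant horizontal fields on $\Sigma$. The connection $\nabla_XY:=\pi(d_XY)$ is torsion-free. It preserves $\omega$ and $Q$, because $\pi$ is orthogonal and $\Hn$-linear. Thus the local orbit spaces are real analytic qs-H manifolds, which we call the \textsf{local models} of $A$. Replacing $A$ by $cA$, with $c>0$, replaces $\omega$ by $\omega/c$.

Put $S:=\pi A|_{H_v}\in\fr{so}^*(H_v)$, $U:=\pi A^2v\in H_v$ and $f:=g(v,A^2v)-\mu^2\in\R$. These objects descend to the local models, and so does $\mu$, as a section of $Q$. By \eqref{proj},
\begin{equation}\label{blocks}
A(Av)=U+Av\,\mu+vf\,,\qquad AY=SY+v\,h(U,Y)\quad(Y\in H_v)\,.
\end{equation}

\begin{prop}\label{model}
The curvature of a local model is $R(X,Y)Z=R'(X,Y)Z-Z\eta(X,Y)$, where
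\begin{equation}\label{curv}
\begin{aligned}
R'(X,Y)Z&=-2\omega(X,Y)SZ+(SX-X\mu)h(Y,Z)-(SY-Y\mu)h(X,Z)\\
&\qquad+Xh(Y,SZ)-Yh(X,SZ)\,,\\
\eta(X,Y)&=2\Im h(X,SY)-2\mu\,\omega(X,Y)\,.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{struct}
\begin{aligned}
\nabla_X\mu&=2\Im h(U,X)\,,& (\nabla_XS)Y&=-Xh(U,Y)-Uh(X,Y)\,,\\
\nabla_XU&=S^2X-SX\mu-Xf\,,\quad& df(X)&=2\omega(X,SU-U\mu)\,.
\end{aligned}
\end{equation}
Every value of $(S,\mu,U,f)$ in $\fr{so}^*(2n)\times\Im\Hn\times\Hn^n\times\R$ occurs at a point of some local model.
\end{prop}
\begin{proof}
For horizontal $X,Y$, differentiating $h(v,Y)=g(v,Y)=0$ and using \eqref{proj} gives
\begin{equation}\label{gauss}
d_XY=\nabla_XY-Av\,h(X,Y)-v\big(g(X,Y)-\mu\,h(X,Y)\big)\,.
\end{equation}
We obtain \eqref{struct} by differentiating the definitions of $\mu$ and $f$, and by differentiating \eqref{blocks} and applying $\pi$.

Let $s$ be a local section of $\Sigma$ over the model. Put $s_0=s$ and $s_1=As$, and identify the tangent spaces with $H_s$. Then $d_Xs=X+s_0\alpha(X)+s_1\tau(X)$, where $\alpha$ is imaginary and $\tau=h(s,ds)$ is real. The orbit directions lie in the kernel of $\omega|_{T\Sigma}$, so $d\tau=2\omega$. Hence the connection $D=d-\tau A$ on the trivial bundle with fibre $W$ satisfies
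\begin{equation}\label{tractor}
Dh=0\,,\qquad DA=0\,,\qquad R^D=-2\omega\otimes A\,.
\end{equation}
By \eqref{gauss} it is given by
\begin{equation}\label{D}
\begin{gathered}
D_Xs_0=X+s_0\alpha(X)\,,\qquad D_Xs_1=AX+s_1\alpha(X)\,,\\
D_XY=\nabla'_XY-s_1h(X,Y)-s_0\big(h(X,SY)-\mu\,h(X,Y)\big)\,,
\end{gathered}
\end{equation}
where $\nabla'_XY=\nabla_XY+Y\alpha(X)$ is $\Hn$-linear in $Y$. Let $R'$ be the curvature of $\nabla'$ and let $\eta=d\alpha+\alpha\wedge\alpha$. Then $R(X,Y)Z=R'(X,Y)Z-Z\eta(X,Y)$. The horizontal component of $R^D(X,Y)Z$ and the $s_0$-component of $R^D(X,Y)s_0$ give \eqref{curv}.

Finally, given $(S,\mu,U,f)$, let $W$ be the orthogonal sum of $\Hn^n$ and $s_0\Hn\oplus s_1\Hn$, and put
\begin{equation}\label{recipe}
\begin{gathered}
h(s_0,s_0)=0\,,\qquad h(s_0,s_1)=1\,,\qquad h(s_1,s_1)=-\mu\,,\\
As_0=s_1\,,\qquad As_1=U+s_1\mu+s_0f\,,\qquad AY=SY+s_0h(U,Y)\,.
\end{gathered}
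\end{equation}
Then $h(\cdot,A\cdot)$ is Hermitian, so $A\in\fr{so}^*(2N)$. The point $s_0\in\Sigma_A$ has the prescribed data.
\end{proof}

\section{Local structure of torsion-free $\SO^*(2n)\Sp(1)$-structures}\label{sec2}

\subsection{Curvature and charts}
Let $\fr h=\fr{so}^*(2n)\oplus\fr{sp}(1)$. Let $\mc K$ be the space of $\fr h$-valued 2-forms on $\Hn^n$ satisfying the first Bianchi identity, and let $\mc K^{(1)}\subset(\Hn^n)^*\otimes_\R\mc K$ be the subspace defined by the second Bianchi identity. We use the known isomorphisms
\begin{equation}\label{known}
\mc K\cong\fr h\,,\qquad\mc K^{(1)}\cong\Hn^n\qquad(n\geq2)\,,
\end{equation}
see \cite{MS} and \cite[Section 2]{CS}.

Denote the tensor given by \eqref{curv} by $R_{S,\mu}\in\mc K$. Every linear form $\ell$ on $\fr h$ sends $Z\mapsto BZ-Z\eta$ to $\frac14\Tr(TB)+\Re(\xi\eta)$, for unique $T\in\fr{so}^*(2n)$ and $\xi\in\Im\Hn$. Since $Z\mapsto Xh(Y,Z)$ has trace $4\omega(Y,X)$, we find
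\[
\ell\big(R_{S,\mu}(X,Y)\big)=2\omega\big(X,\ cY-(ST+TS)Y+TY\mu+SY\xi\big)
\]
with a real constant $c$. As $\Ed_\R(\Hn^n)=\fr{gl}(n,\Hn)\otimes_\R\Hn$, it follows that
\begin{equation}\label{annih}
\ell\circ R_{S,\mu}=0\quad\Longrightarrow\quad T\otimes\mu+S\otimes\xi=0\,.
\end{equation}
In particular $(S,\mu)\mapsto R_{S,\mu}$ is injective, and by \eqref{known} it maps onto $\mc K$.

\begin{defi}
A \textsf{chart} of a qs-H manifold $M$ is a smooth map $s$ from an open subset of $M$ to $\Sigma_A$ such that each $\pi\circ ds:T_xM\to H_{s(x)}$ is an isomorphism preserving $Q$ and $\omega$.
\end{defi}

The next statement is a version of \cite[Theorem B]{CS}. We include a proof, since the bundle $\mc W$ constructed in it is needed later.

\begin{prop}\label{charts}
For every connected qs-H manifold $M$ there is $A\in\fr{so}^*(2N)$ such that $M$ is covered by charts with values in $\Sigma_A$. Two such charts are locally related by $s'=\gamma\, e^{\phi A}s\,p$, where $\gamma\in Z(A)$ is constant, and $\phi$ and $p$ are functions with values in $\R$ and $\Sp(1)$.
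\end{prop}
\begin{proof}
A local admissible frame of $Q$ makes $TM$ a right $\Hn$-module, with a skew-Hermitian form $h$ such that $\Re h=\omega$. We have $R=R_{S,\mu}$ for unique $S$ and $\mu$. The local models provide a real $4n$-dimensional subspace of $\mc K^{(1)}$, parametrized by $U$. So by \eqref{known} the first line of \eqref{struct} holds on $M$ for a unique vector field $U$.

Put $TX=\nabla_XU-S^2X+SX\mu$. Compare the Ricci identities for $\mu$ and $S$ at a point with those of a model having the same $(S,\mu,U)$ and $f=0$. This gives
\[
\Im h(TX,Y)=\Im h(X,TY)\,,\qquad Yh(TX,Z)+TXh(Y,Z)=Xh(TY,Z)+TYh(X,Z)\,.
\]
By the first equation, $T$ is symmetric for the three metrics $\omega(X,Yp)$, $p=i,j,k$, and hence it is $\Hn$-linear. The trace over $Y$ of the second equation is then $4n\,\omega(TX,Z)=\Tr(T)\,\omega(X,Z)$. So $T=-f\id$ for a function $f$. In the same way, the Ricci identity for $U$ shows that $\theta=df-2\omega(\cdot,SU-U\mu)$ satisfies $\theta(X)Y=\theta(Y)X$, whence $\theta=0$. Thus all of \eqref{struct} holds on $M$.

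On the locally defined bundle $\mc W=s_0\Hn\oplus s_1\Hn\oplus TM$, define $h$, $A$ and $D$ by \eqref{recipe} and \eqref{D}. Here $\alpha$ is the imaginary 1-form for which $\nabla'$ is $\Hn$-linear. Two admissible frames differ locally by an $\Sp(1)$-valued function $p$, unique up to sign, and right multiplication by $p$ identifies the corresponding data $(\mc W,h,A,D)$. By \eqref{curv} and \eqref{struct}, the equations \eqref{tractor} at a point are universal algebraic identities in $(S,\mu,U,f)$. They hold in all local models, and therefore on $M$.

Choose locally $\tau$ with $d\tau=2\omega$. Then $D+\tau A$ is flat and preserves $h$ and $A$. In a parallel trivialization $A$ is constant and $s_0$ is a chart. By the proof of Proposition \ref{model}, every chart arises in this way. Changing the admissible frame, the form $\tau$ or the trivialization multiplies $s_0$ by $p$, by $e^{\phi A}$ or by a constant isometry, respectively. So the conjugacy class of $A$ is locally constant, and both claims follow.
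\end{proof}

We say that $M$ has \textsf{type} $A$. In particular $M$ is real analytic. Moreover, every $Z(A)\times\Sp(1)$-invariant function or horizontal tensor field on $\Sigma$ defines one on $M$.

\subsection{Locally symmetric structures and holonomy}
\begin{prop}\label{locsym}
For a connected qs-H manifold of type $A$, the following are equivalent:
\begin{enumerate}
\item[\textsf{(1)}] $\nabla R=0$;
\item[\textsf{(2)}] $U=0$;
\item[\textsf{(3)}] $|\mu|$ is constant;
\item[\textsf{(4)}] $A^2\in\R\id$, or $A$ is elliptic of rank one.
\end{enumerate}
If they fail, then the holonomy group is $\SO^*(2n)\Sp(1)$.
\end{prop}
\begin{proof}
At a point where $U\neq0$, the map $X\mapsto\nabla_X\mu$ is onto $\Im\Hn$. Together with \eqref{struct}, this shows that (1), (2) and (3) are equivalent. Clearly (4) implies (2). If $U=0$, then \eqref{struct} gives $S^2=f\id$ and $S\otimes\mu=0$. By \eqref{blocks}, either $\mu=0$ and $A^2=f\id$, or $\mu\neq0$, $S=0$, $f=0$ and $A$ is elliptic with image $Av\Hn$.

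Suppose that $U\neq0$ at a point, and let $\ell=(T,\xi)$ annihilate the holonomy algebra there. Then $\ell\circ\nabla_ZR=0$ for all $Z$, so $T\otimes\nabla_Z\mu+\nabla_ZS\otimes\xi=0$ by \eqref{annih}. Choosing $Z$ with $\nabla_Z\mu\notin\R\xi$ gives $T=0$. Since $\nabla_US\neq0$, also $\xi=0$. So the holonomy algebra is $\fr h$, and the claim follows because $\SO^*(2n)\Sp(1)$ is connected.
\end{proof}

\begin{example}\label{symex}
\textsf{1)} Let $A$ have frequencies $(0,\dots,0,1)$. Using $\Sp(1)$ to make the last coordinate equal to $1$, we identify $\Sigma/\Sp(1)$ with $\{w\in\ker A: h(w,w)=-i\}$. The orbit space is $\SO^*(2n+2)/\SO^*(2n)\Un(1)$.\\
\textsf{2)} Let $A^2=-\id$. Then $W=V\oplus Vj$, where $V$ is the complex $(-i)$-eigenspace, and $g$ restricts to a complex Hermitian form $\langle\,,\rangle$ on $V$. As in \eqref{complexform}, $\Sigma$ consists of the vectors $x+yj$ with $\langle x,x\rangle=\langle y,y\rangle=\frac12$ and $\langle x,y\rangle=0$. The orbit space is the Grassmannian $\SU(2+p,q)/(\SU(2)\SU(p,q)\Un(1))$ of positive 2-planes in $V$.
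\end{example}

\section{Complete quaternionic skew-Hermitian manifolds}\label{sec3}

\subsection{Geodesics}
The geodesics of the local models lift to \textsf{horizontal geodesics}, that is, curves in $\Sigma$ with $\dot v\in H_v$ and $\pi\ddot v=0$. By \eqref{gauss} they satisfy
\begin{equation}\label{geod}
\ddot v=-Av\,\beta-v\big(g(\dot v,\dot v)-\mu\beta\big)\,,\qquad\beta:=h(\dot v,\dot v)\,.
\end{equation}

\begin{lem}\label{bounded}
Let $v$ be a horizontal geodesic on a bounded interval, along which $\mu$ is bounded. Then $v$ and $\dot v$ are bounded, and $v$ extends beyond the endpoints.
\end{lem}
\begin{proof}
Since $\ddot v\perp\dot v$, the quaternion $\beta$ is constant. Also $\dot\mu=2\Im g(\dot v,Av)$, so \eqref{geod} shows that $g(\dot v,\dot v)+\Re(\mu\beta)$ is constant. Thus $v$ solves a linear equation with bounded coefficients. The horizontal bundle is closed in $W\times W$, so $(v,\dot v)$ stays in a compact subset of it.
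\end{proof}

\begin{lem}\label{blowup}
Let $\Sigma^\circ$ be a component of $\Sigma$, and let $w_0$ be a boundary point of $\Omega=\R_+\Sigma^\circ$ in $\mc N$ with $\mu(w_0)\neq0$. Then $\Sigma^\circ$ contains a horizontal geodesic along which $|\mu|$ tends to infinity in finite time.
\end{lem}
\begin{proof}
Put $\sigma=g(w,w)$, so that $\sigma(w_0)=0$. On the manifold $\{(w,Y)\in\mc N\times W: h(w,Y)=0\}$ consider the vector field
\begin{equation}\label{rescaled}
w'=Y\sigma-w\big(1+g(w,Y)\big)\,,\qquad Y'=Yg(w,Y)-Aw\,h(Y,Y)\,.
\end{equation}
It is tangent to this manifold, because $h(w,w')=0$ and $h(w',Y)=\sigma h(Y,Y)=-h(w,Y')$. Moreover,
\[
\sigma'=2\Re g(w,w')=-2\sigma\,.
\]
Let $Y_0=-Aw_0\,\mu(w_0)^{-1}$. Then $h(w_0,Y_0)=0$, $g(w_0,Y_0)=-1$ and $h(Y_0,Y_0)=\mu(w_0)^{-1}$. Hence $(w_0,Y_0)$ is a zero of \eqref{rescaled}. Also $Y_0\in T_{w_0}\mc N$ and $d\sigma(Y_0)=-2$. So $d\sigma\neq0$ at this zero, and $\Omega$ coincides with $\{\sigma>0\}$ near $w_0$.

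The linearization $L$ of \eqref{rescaled} at $(w_0,Y_0)$ satisfies $d\sigma\circ L=-2\,d\sigma$. Therefore $d\sigma$ does not vanish on the generalized $(-2)$-eigenspace of $L$, which is tangent to the stable manifold. So there is a trajectory converging to $(w_0,Y_0)$ along which $\sigma>0$ and $w\in\Omega$.

Along it put $v=w/\sqrt\sigma\in\Sigma^\circ$, and use the parameter $t=-\sqrt\sigma$, for which $t'=\sqrt\sigma$. Then \eqref{rescaled} becomes
\[
\dot v=Y-v\,g(v,Y)\,,\qquad\dot Y=Yg(v,Y)-Av\,h(Y,Y)\,.
\]
Thus $\dot v\in H_v$ and $\ddot v\in v\Hn\oplus Av\Hn$, so $v$ is a horizontal geodesic. Finally, $|\mu(v)|=|\mu(w)|/t^2\to\infty$ as $t\uparrow0$.
\end{proof}

\subsection{A complete example with full holonomy}
Let $n=2k-1\geq3$. On $W=\Hn\oplus\Hn^k\oplus\Hn^k$, with elements $v=(z,x,y)$, put
\begin{equation}\label{exA}
h(v,v')=\bar ziz'+x^*y'-y^*x'\,,\qquad A(z,x,y)=(-iz,0,x)\,.
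\end{equation}
Then $\mu(v)=-\bar ziz$, $e^{tA}v=(e^{-it}z,x,y+tx)$, and
\[
\Sigma=\big\{|z|^2+|x|^2=1\,,\ \ \bar ziz+2\Im(x^*y)=0\big\}\,.
\]
The essential point is that $x\neq0$ on $\Sigma$. Hence each orbit of $e^{tA}$ meets the slice $\Re(x^*y)=0$ exactly once, and transversally. The group $\Sp(1)$ acts freely on this slice. So $\Sigma/(\R\times\Sp(1))$ is a qs-H manifold, namely the manifold $\Mn$ of the introduction.

\begin{prop}\label{example}
\textsf{1)} $\Mn$ is diffeomorphic to a real vector bundle of rank $4k$ over $\Hn P^{k-1}$.\\
\textsf{2)} $\Mn$ is complete and not locally symmetric. It has holonomy group $\SO^*(2n)\Sp(1)$ and cohomogeneity one.\\
\textsf{3)} Every automorphism of $\Mn$ has a fixed point.
\end{prop}
\begin{proof}
On the slice we have $y=y_\perp-\frac12x\,\bar ziz/|x|^2$, with $x^*y_\perp=0$. The $\Sp(1)$-equivariant coordinates $(x/|x|,\,z/|x|,\,y_\perp)$ give 1).

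The function $|\mu|=|z|^2$ is bounded and non-constant. So Lemma \ref{bounded} and Proposition \ref{locsym} give the first three claims of 2). The group $Z(A)$ consists of the maps
\[
\gamma(z,x,y)=\big(e^{i\theta}z,\,Kx,\,K(y+Bx)\big)\,,\qquad \theta\in\R,\ K\in\Sp(k),\ B=B^*\,.
\]
We can make $z$ real and non-negative by $\Sp(1)$, move $x/|x|$ to a given unit vector by $K$, and remove $y_\perp$ by $B$. Hence $Z(A)$ is transitive on the level sets of $|\mu|$ in $\Mn$, which completes 2).

By Proposition \ref{charts}, an automorphism agrees locally with some $\gamma\in Z(A)$. Both maps are affine, so they agree everywhere. Let $\zeta$ be an eigenvalue of $K$. The real orthogonal map $\kappa(y)=Ky\bar\zeta$ of $\Hn^k$ has a non-zero real subspace $E$ of fixed vectors. Choose a unit vector $x\in E$ maximizing $c=x^*Bx$. Then $u=Bx-cx$ lies in the Euclidean orthogonal complement $L$ of $E+x\Hn$. The space $L$ is $\kappa$-invariant and $\id-\kappa$ is invertible on it, so there is $y\in L$ with $y-\kappa y=\kappa u$. Now $v=(0,x,y)$ lies in $\Sigma$, and $\kappa(y+Bx)=y+cx$. This means that $\gamma v=e^{cA}v\zeta$, which proves 3).
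\end{proof}

\subsection{The classification}
Let $M$ be complete, of type $A$, and let $\Sigma^\circ$ be a component of $\Sigma$ which meets the image of a chart. A \textsf{projection} is a map from an open subset of $\Sigma^\circ$ to $M$ which is locally the quotient map to a local model, followed by a local isomorphism.

\begin{lem}\label{extend}
The germs of projections form a covering space of $\Sigma^\circ$.
\end{lem}
\begin{proof}
Let $O$ be a connected, simply connected analytic affine manifold. By \cite[Ch.~VI, Theorem 6.1]{KN}, an affine map from a connected open subset of $O$ to a complete analytic affine manifold extends uniquely to $O$. Cover $\Sigma^\circ$ by foliation boxes for the orbits of $\R\times\Sp(1)$, with balls as leaf spaces $O$. Then a germ of an isomorphism from $O$ to $M$ extends uniquely to an affine map on $O$. The extension is a local isomorphism, since its differential commutes with parallel transport. So every germ of a projection at a point of a box extends uniquely to the box.
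\end{proof}

\begin{lem}\label{dichotomy}
Either $A^2\in\R\id$, or $A$ is non-negative.
\end{lem}
\begin{proof}
By Lemma \ref{extend}, every horizontal geodesic in $\Sigma^\circ$ projects to a geodesic of $M$, with the same values of $|\mu|$. Since $M$ is complete, Lemma \ref{blowup} shows that $\mu=0$ on the boundary $\partial\Omega$ of $\Omega=\R_+\Sigma^\circ$ in $\mc N$.

Suppose that $\partial\Omega\subset\mc E$. By Lemma \ref{codim}, $\mc N\setminus\mc E$ is connected and dense. So it lies in $\Omega$, and $A$ is non-negative.

Otherwise let $w\in\partial\Omega\setminus\mc E$. The map $X\mapsto(h(w,X),g(w,X))$ is onto $\Hn^2$. Hence near $w$ the set $\partial\Omega$ is the smooth hypersurface of $\mc N$ on which $g$ vanishes. Differentiating $\mu=0$ along it gives
\[
\Im h(A^2w,X)=0\qquad\text{whenever}\quad h(w,X)\in\R\,,\quad g(w,X)\in\Im\Hn\,.
\]
Taking $X\perp w,Aw$ shows that $A^2w=wc+Aw\,p$ for some $c,p\in\Hn$. Then $h(A^2w,X)=\bar c\,h(w,X)-\bar p\,g(w,X)$, so $c\in\R$ and $p=0$. Thus the finitely many eigenspaces of $A^2$ with real eigenvalue cover a hypersurface of $\mc N$. By Lemma \ref{codim}, one of them is $W$.
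\end{proof}

\begin{theorem}\label{complete}
Let $(M,Q,\omega)$ be a connected complete qs-H manifold of dimension $4n\geq8$. Then exactly one of the following holds:
\begin{enumerate}
\item[\textsf{(1)}] The universal cover of $M$ is a qs-H symmetric space.
\item[\textsf{(2)}] $n$ is odd, and $(M,Q,c\,\omega)$ is isomorphic to $\Mn$ for some constant $c>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
A complete, simply connected, locally symmetric affine manifold is symmetric \cite[Ch.~XI]{KN}. Its symmetries preserve $(Q,\omega)$, because $-\id\in\SO^*(2n)\Sp(1)$. So we assume that $M$ is not locally symmetric, and prove (2). By Proposition \ref{locsym} and Lemma \ref{dichotomy}, $A$ is non-negative. By Lemmas \ref{nonneg} and \ref{extend}, there is a global projection $\Pi:\Sigma\to M$. It is invariant under the connected group $\R\times\Sp(1)$.

\smallskip
\noindent\textsf{Step 1: closed orbits.} Let $e,e'$ be orthogonal vectors with frequencies $\lambda,\lambda'$. We claim that
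\begin{equation}\label{period}
\lambda+\lambda'>0\quad\Longrightarrow\quad e^{TA}=\pm\id\quad\text{for}\quad T=2\pi/(\lambda+\lambda')\,.
\end{equation}
Indeed, $v=(e+e'j)/\sqrt{\lambda+\lambda'}$ lies in $\Sigma$, and $e^{TA}v=vp$ with $p=e^{-i\lambda T}$. The map $w\mapsto e^{TA}w\bar p$ fixes $v$ and preserves $\Pi$ and $H_v$. As $d\Pi$ is injective on $H_v$, we get $e^{TA}X=Xp$ for all $X\in H_v$. Since $e^{TA}$ is $\Hn$-linear, $p=\pm1$. Then $e^{TA}=p\id$ on $v$, $Av$ and $H_v$, which proves \eqref{period}.

\smallskip
\noindent\textsf{Step 2: $A$ is not semisimple.} Otherwise $A$ is elliptic by Lemma \ref{nonneg}, with frequencies $\lambda_1\leq\dots\leq\lambda_N$. The sums $\lambda_k+\lambda_l$ with $k\neq l$ are non-negative, and not all of them vanish. By \eqref{period}, each positive sum is an integer multiple of each other positive sum. So all sums lie in $\{0,c\}$, where $c=\lambda_{N-1}+\lambda_N>0$. If $\lambda_{N-2}+\lambda_{N-1}=0$, then all sums among the first $N-1\geq3$ frequencies vanish, and $A$ has rank one. Otherwise $\lambda_{N-2}=\lambda_{N-1}=\lambda_N=c/2$. Then every $\lambda_k$ equals $\pm c/2$, and $A^2\in\R\id$. Both cases contradict Proposition \ref{locsym}.

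By \eqref{period}, it follows that there are no two orthogonal vectors whose frequencies have positive sum. In particular, an invariant subspace on which $g>0$ has dimension at most $1$.

\smallskip
\noindent\textsf{Step 3: the normal form.} Suppose that $A$ is invertible. By Lemma \ref{nonneg}, $g$ is non-degenerate of negative index at most $1$, and $\im\An$ is totally $g$-isotropic. So $\im\An$ is a line. Its $g$-orthogonal space is $\ker\An$, and there $g\geq0$ with radical $\im\An$. As $A$ is semisimple on $\ker\An$, this line has an invariant complement in it. The complement is $g$-positive of dimension $n\geq2$, contrary to Step 2.

Hence $A$ is singular, and $g\geq0$ by Lemma \ref{nonneg}. Write $W=V_0\oplus V_1$ as in Lemma \ref{semidef}. Since $A^2\neq0$, the space $V_1$ is a line, spanned by a vector $e$ of positive frequency. After rescaling $\omega$, this frequency is $1$. A non-null vector of $\ker A$ would have a multiple of frequency $0$, orthogonal to $e$, which Step 2 excludes. So $\ker A$ is totally isotropic, and
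\[
\ker A\subset(\ker A)^\perp\cap V_0=AV_0\subset\ker A\,.
\]
Choose a totally isotropic complement of $\ker A$ in $V_0$. The form $g$ is positive definite on it, so it has a $g$-orthonormal basis $u_1,\dots,u_k$. In the basis $e,u_1,\dots,u_k,Au_1,\dots,Au_k$ of $W$, the pair $(h,A)$ is given by \eqref{exA}. In particular $n=2k-1$.

\smallskip
\noindent\textsf{Step 4: the fundamental group.} The map $\Pi$ descends to a local isomorphism $\Mn\to M$. It is a covering, since $\Mn$ is complete. By Proposition \ref{example}, $\Mn$ is simply connected and every deck transformation has a fixed point. So $\Mn\to M$ is an isomorphism.
\end{proof}

\begin{rem}
The spaces in case (1) are listed in \cite[Theorem 1.2]{CG}. Together with that list, Theorem \ref{complete} determines all complete simply connected qs-H manifolds.
\end{rem}

\section{Compact quaternionic skew-Hermitian manifolds}\label{sec4}

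In this section $M$ is a compact connected qs-H manifold of type $A$, without boundary. We do not assume that $M$ is complete.

\subsection{A cohomological obstruction}
The first part of the next lemma adapts an exactness argument of Benoist and Labourie \cite{BL}. For related obstructions on non-reductive homogeneous spaces, see \cite{Mo}.

\begin{lem}\label{cohom}
The eigenvalues of $A$ are imaginary. If $\An^2=0$ and $M$ is not flat, then $A$ is elliptic.
\end{lem}
\begin{proof}
The local bundles $\mc W$ of Proposition \ref{charts} glue up to sign. So tensor products of an even number of their subquotients and duals are global bundles on $M$. Let $\mc V\subset\mc W$ be the complex generalized eigenbundle of an eigenvalue $\zeta$. It is parallel, and by \eqref{tractor} the line bundle $(\det\mc V)^2$ has curvature $-4\operatorname{rk}_\C(\mc V)\,\zeta\,\omega$. The real part of the curvature of a complex line bundle is exact, while $[\omega]^{2n}\neq0$. Hence $\Re\zeta=0$.

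Suppose that $\An^2=0$, and that $\An\neq0$ on $\mc V$. Within $\mc V$, put $\mc V_1=\im\An$, $\mc V_2=\ker\An/\im\An$ and $\mc V_3=\mc V/\ker\An$. We identify $\mc V_3$ with $\mc V_1$ by $\An$. Each $\mc V_a$ has curvature $-2\zeta\omega\id$, so the bundles $\Hom(\mc V_a,\mc V_b)$ are flat. Split the filtration by a bundle metric. Then $D$ is upper triangular, with off-diagonal blocks $\theta_{ab}\in\Omega^1(M,\Hom(\mc V_b,\mc V_a))$, and \eqref{tractor} gives
\[
d\theta_{12}=0\,,\qquad d\theta_{23}=0\,,\qquad d\theta_{13}+\theta_{12}\wedge\theta_{23}=-2\omega\id\,.
\]
So $\theta_{12}\wedge\theta_{23}$ and $-2\omega\id$ define the same class in $H^2(M,\Ed\mc V_1)$.

Let $P_k(B)$ be the complex trace of $B$ on the symmetric power $S^k\mc V_1$. This is an invariant polynomial of degree $k$ with $P_k(\id)>0$. Hence $P_k(\theta_{12}\wedge\theta_{23})$ represents a non-zero multiple of $[\omega]^k$. In local frames,
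\[
k!\,P_k(\theta_{12}\wedge\theta_{23})=\pm\sum_{i,a}(\theta_{12})_{i_1a_1}\wedge\dots\wedge(\theta_{12})_{i_ka_k}\wedge\sum_{\varsigma\in\fr S_k}(\theta_{23})_{a_1i_{\varsigma(1)}}\wedge\dots\wedge(\theta_{23})_{a_ki_{\varsigma(k)}}\,.
\]
The inner sum is alternating in $a_1,\dots,a_k$, so it vanishes for $k>\operatorname{rk}_\C\mc V_2$. Therefore $\operatorname{rk}_\C\mc V_2\geq2n$.

If $\zeta\neq0$, then $\operatorname{rk}_\C\mc V\leq N$, so $\operatorname{rk}_\C\mc V_2\leq n$, which is impossible. Thus $\zeta=0$ and $\mc V_1$ is quaternionic. The inequality then forces $\mc V=\mc W$, with $A^2=0$ and $A$ of rank one. In this case $\mu=0$ and $S=0$, so $M$ is flat.
\end{proof}

\subsection{Extrema and volume estimates}
Let $P$ be a real polynomial in $A^2$. On $\Sigma$ put
\begin{equation}\label{abY}
a=g(v,Pv)\in\R\,,\qquad b=h(v,Pv)\in\Im\Hn\,,\qquad Y=\pi Pv=Pv-Av\,b-v(a-\mu b)\,.
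\end{equation}
Then $a$ and $|b|^2$ define functions on $M$, and $Y$ defines a vector field. For horizontal $X$,
\begin{equation}\label{dab}
d_Xa=2\Re g(Pv,X)\,,\qquad d_Xb=2\Im h(Pv,X)=2\Im h(Y,X)\,.
\end{equation}

\begin{lem}\label{extrema}
\textsf{1)} If $|b|$ has a non-zero local minimum at $v\in\Sigma$, then $g\leq0$ on $H_v$.\\
\textsf{2)} If $|\mu|$ has a non-zero local maximum at $v\in\Sigma$, then $U=0$ at $v$, and
\begin{equation}\label{max}
\big|h(X,(A^2-f)X)\big|\leq|\mu|\,g(X,X)\qquad\text{for all }X\in H_v\,.
\end{equation}
\end{lem}
\begin{proof}
If $Y\neq0$, then $db:H_v\to\Im\Hn$ is onto. So at a non-zero extremum of $|b|$ we have $Y=0$ and $db|_{H_v}=0$. Along the horizontal geodesic with initial vector $X$, the second derivative of $|b|^2$ is then $2\langle b,\ddot b\rangle$. By \eqref{geod},
\[
\tfrac12\ddot b=h(X,PX)-a\,h(X,X)+\Im\big(b\mu\,h(X,X)\big)-b\,g(X,X)\,.
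\]
Replacing $X$ by $Xp$, with $p\in\Sp(1)$, conjugates the imaginary quaternions $h(X,PX)$ and $h(X,X)$, and fixes $g(X,X)$. The average of $\frac12\ddot b$ over $p$ is therefore $-b\,g(X,X)$, which gives 1). For $P=A^2$ we have $b=\mu$, $Y=U$ and $a=f+\mu^2$. Hence $\frac12\ddot\mu=h(X,(A^2-f)X)-\mu\,g(X,X)$. Choosing $p$ so that the first term is a non-negative multiple of $\mu$ gives \eqref{max}.
\end{proof}

Integrals and divergences below refer to the volume form $\omega^{2n}$.

\begin{lem}\label{volume}
Let $r\geq0$ be a smooth function and $Y$ a vector field on $M$. Suppose that $Y(r)\leq c\,r$ and $\dv Y\geq d$ near $\{r=0\}$, with constants $c,d>0$. Then $r^{-t}$ is integrable for $0<t<d/c$.
\end{lem}
\begin{proof}
On a fixed neighbourhood of $\{r=0\}$ we have $\dv\big((r+\epsilon)^{-t}Y\big)\geq(d-tc)(r+\epsilon)^{-t}$ for all $\epsilon>0$. Outside it, the left-hand side is bounded uniformly in $\epsilon$. Its integral over $M$ is zero, so the claim follows by monotone convergence.
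\end{proof}

\subsection{Rigidity}
\begin{theorem}\label{compact}
Every compact connected qs-H manifold of dimension $4n\geq8$ is locally symmetric. It is either flat, or locally isomorphic to one of the qs-H symmetric spaces
\[
\SO^*(2n+2)/\SO^*(2n)\Un(1)\,,\qquad\SU(2+p,q)/(\SU(2)\SU(p,q)\Un(1))\quad(p+q=n)\,.
\]
\end{theorem}
\begin{proof}
The second statement follows from the first by Proposition \ref{locsym}, Lemma \ref{cohom} and Example \ref{symex}. Assume, for a contradiction, that $M$ is not locally symmetric.

\smallskip
\noindent\textsf{Step 1: the frequencies.} The function $|\mu|$ has a positive maximum on $M$. Let $v\in\Sigma$ be the image of a maximum point under a chart. By Lemma \ref{extrema} and \eqref{blocks}, the spaces $V=v\Hn\oplus Av\Hn$ and $H_v$ are invariant, and $g\geq0$ on $H_v$. So $\An^2=0$ on $H_v$ by Lemma \ref{semidef}, and on $V$ because $\dim V=2$. By Lemma \ref{cohom}, $A$ is elliptic.

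Choose frequency bases $e_1,e_N$ of $V$ and $e_2,\dots,e_{N-1}$ of $H_v$, with $\lambda_1\leq\lambda_N$ and $0\leq\lambda_2\leq\dots\leq\lambda_{N-1}$. Write $v=e_1z_1+e_Nz_N$. Then $\bar z_1iz_1=-\bar z_Niz_N$ and $(\lambda_1+\lambda_N)|z_1|^2=1$. It follows that $|\mu(v)|=\lambda_N-\lambda_1$ and $f=-\lambda_1\lambda_N$, and in particular $|\lambda_1|<\lambda_N$. For $X=e_k$, the inequality \eqref{max} says that
\[
(\lambda_k-\lambda_N)(\lambda_k+\lambda_1)\leq0\leq(\lambda_k+\lambda_N)(\lambda_k-\lambda_1)\,.
\]
Hence $|\lambda_1|\leq\lambda_2\leq\dots\leq\lambda_N$.

\smallskip
\noindent\textsf{Step 2: $\lambda_1+\lambda_2=0$.} Otherwise $\dim\ker A\leq1$, and $g$ is definite on every other eigenspace of $A^2$. The Euclidean norm of the frequency basis is then invariant under $Z(A)\times\Sp(1)$, so it defines a Riemannian metric on $M$. By Proposition \ref{charts}, a geodesic of $M$ lifts, chart by chart, to a horizontal geodesic with the same speed and the same $|\mu|$. By Lemma \ref{bounded}, this speed is bounded on bounded intervals. Hence the compact manifold $M$ is complete. This contradicts Theorem \ref{complete}, since $\Mn$ is not compact.

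\smallskip
\noindent\textsf{Step 3: an invariant vector field.} Put $\nu=\lambda_2=-\lambda_1\geq0$, $W'=\ker(A^2+\nu^2)$ and $m=\dim W'\geq2$. The orthogonal complement $W''$ is non-zero, and $g>0$ on it. In \eqref{abY}, let $P$ be the orthogonal projection onto $W'$. We claim that
\begin{equation}\label{flow}
\begin{aligned}
Y(a)&=2\big(a-a^2-\nu^2|b|^2+a\Re(\mu b)\big)\,,\\
Y(|b|^2)&=4|b|^2\big(1-2a+\Re(\mu b)\big)\,,\\
\dv Y&=4\big(m-(n+2)a+(n+1)\Re(\mu b)\big)\,.
\end{aligned}
\end{equation}
The first two formulas follow from \eqref{abY}, \eqref{dab} and $g(Pv,Av)=-\nu^2b$. For the third, note that $\nabla_XY=\pi PX-SXb-X(a-\mu b)$. By \eqref{proj}, $(\id-\pi)P$ has trace $4a+4\Re(a-\mu b)$. So the three terms have traces $4m-4a-4\Re(a-\mu b)$, $0$ and $-4n\Re(a-\mu b)$ on $H_v$.

Next, $b$ vanishes somewhere on $M$. If not, Lemma \ref{extrema} gives $g\leq0$ on $H_v$ at a minimum of $|b|$. For $\nu>0$ this is impossible, as $g$ has signature $(N-1,1)$ and $n\geq2$. For $\nu=0$ we have $g\geq0$, so $H_v\subset\ker A=W'$. Since $A$ has rank at least $2$, this gives $H_v=W'$. Then $Pv=0$, so $b=0$ after all.

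\smallskip
\noindent\textsf{Step 4: the case $\dim W''\geq2$.} The compact set $\{b=0\}\subset M$ is invariant under the flow of $Y$, and $Y(a)=2a(1-a)$ on it. So the minimum of $a$ on this set is $0$ or $1$. If $a=1$ at a point of it, then $v\in W'$. Adding a small non-zero null vector of $W''$ and rescaling gives a nearby point with $b=0$ and $a<1$. Hence the minimum is $0$, and $r=a^2+|b|^2$ has a zero on $M$. By \eqref{flow},
\[
Y(r)=4r+O(r^{3/2})\,,\qquad\dv Y=4m+O(r^{1/2})\,.
\]
By Lemma \ref{volume}, $r^{-t}$ is integrable for all $0<t<m$. We show that this fails for $t=m-\frac14$.

Let $v=v'+v''\in W'\oplus W''$ correspond to a zero of $r$. Then $v''\in\Sigma$, so the defining equations of $\Sigma$ have full rank in the directions of $W''$. Hence $P:\Sigma\to W'$ is a submersion at $v$. The functions $a$, $b$ and $r$ depend only on $Pv$, so $r^{-t}$ is integrable near $v'$ as a function on $W'$. Since $r$ vanishes on $\R(e_1+e_2j)$, we may assume that $v'\neq0$.

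Near $v'$ the map $b:W'\to\Im\Hn$ is a submersion. For a null vector $\sum e_kz_k\in W'$, the triangle inequality gives $|z_1|^2\leq\sum_{k>1}|z_k|^2$, so $a\geq0$ on $\{b=0\}$. Both $a$ and $b$ vanish on $v'\Hn$. Choose local coordinates $(b,y,z)\in\R^3\times\R^{4m-7}\times\R^4$ in which $v'\Hn=\{b=0,\,y=0\}$. Then $|a|\leq C(|b|+|y|^2)$. So $r=O(\epsilon^2)$ on the sets $\{|b|\leq\epsilon,\ |y|^2\leq\epsilon\}$, whose volume is of order
\[
\epsilon^{3+(4m-7)/2}=\epsilon^{2t}\,.
\]
The integrals of $r^{-t}$ over these sets stay away from zero, although their volumes tend to zero. This contradicts integrability.

\smallskip
\noindent\textsf{Step 5: the case $\dim W''=1$.} Here $\nu>0$, since $A$ does not have rank one. Put $\lambda=\lambda_N$ and $F=(1-a)/\lambda$. Then $F=|b|$ and $\mu=(\lambda^2-\nu^2)b$. By Steps 1 and 3, $F$ has maximum $1/(\lambda-\nu)$ and minimum $0$ on $M$. So $F-F_0$ changes sign, where $F_0=1/(\lambda+\nu)$. From \eqref{flow} we obtain
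\[
Y(F)=-2F\big(1-(\lambda+\nu)F\big)\big(1-(\lambda-\nu)F\big)\,.
\]
For $r=(F-F_0)^2$, this and \eqref{flow} give
\[
Y(r)=8\nu F_0\,r+O(r^{3/2})\,,\qquad\dv Y=4n\nu F_0+O(r^{1/2})\,.
\]
By Lemma \ref{volume}, $r^{-t}$ is integrable for $0<t<n/2$. As $n\geq2$, the function $1/|F-F_0|$ is integrable. But a smooth function which changes sign on a connected manifold has a zero on every curve of a small tube of parallel curves joining a positive to a negative point. By Fubini's theorem, its reciprocal is not integrable. This contradiction completes the proof.
\end{proof}

\begin{rem}
Each of the three alternatives in Theorem \ref{compact} occurs. The tori $\Hn^n/\Lambda$ are flat. The second series is compact for $q=0$, and for $p=0$ it is Riemannian and has compact quotients. In the first series, $\SO^*(8)/\SO^*(6)\Un(1)$ has compact quotients \cite{KY}. We do not decide which of the remaining members of the two series model a compact manifold. This belongs to the problem of compact Clifford--Klein forms, for which we refer to \cite{KY,KMT}.
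\end{rem}

\end{document}
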